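\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,url}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ext}[1]{\mathrm{Ext}(#1)}
\newcommand{\aff}[1]{\mathrm{Aff}(#1)}
\newcommand{\aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\dis}[1]{\mathrm{Dis}(#1)}
\newcommand{\im}[1]{\mathrm{Im}(#1)}
\newcommand{\Ker}[1]{\mathrm{Ker}(#1)}
\newcommand{\ld}{\backslash}
\numberwithin{equation}{section}

\begin{document}

\title{Explicit embeddings into affine quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jedli\v cka, Pilitowska, Stanovsk\'y and Zamojska-Dzienio characterized the subquandles of affine quandles in three ways. The hard implication of their theorem was proved non-constructively, by homological algebra. We give a short, self-contained proof of the whole theorem in which that implication is an explicit formula. We also give an elementary proof of their characterization of affine quandles, determine the least order of an affine quandle containing a given finite quandle, and construct such an affine quandle in polynomial time.
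\end{abstract}

\maketitle

\section{Introduction}

An abelian group $A$ with an automorphism $f$ carries the affine (or Alexander) quandle $\aff{A,f}$, whose operation is $a*b=(1-f)(a)+f(b)$. A subquandle of an affine quandle need not be affine, and quandles isomorphic to such subquandles are called \emph{quasi-affine}. They include the free medial quandles \cite{JPZ} and the quandles attached to reduced Alexander modules of links \cite{Tr}, and they occur in recent work on quandle rings \cite{Ta}.

The main theorem of Jedli\v cka, Pilitowska, Stanovsk\'y and Zamojska-Dzienio \cite{JPSZ} (Theorem \ref{thm:qa} below) describes quasi-affine quandles by their displacement groups, by the term condition of universal algebra, and as the \emph{semiregular extensions}, which are the sets $I\times A$ with an operation
\[(i,a)*(j,b)=(j,\ (1-f)(a)+f(b)+d_i-d_j),\qquad d_i\in A.\]
The difficulty is to find an affine quandle that contains a given extension. In \cite{JPSZ}, the tuple $(d_i)$ is enlarged until it meets all cosets of $\im{1-f}$ equally often, and a trivial direct factor is split off. The other factor is then identified with an affine quandle over a group supplied by the Hou--\v S\v tov\'\i\v cek extension lemma, which is derived from the vanishing of the functor $\mathrm{Ext}^2$ over $\Z$. We know of no other proof in the literature. Jedli\v cka and Stanovsk\'y \cite{JS} later noted that they had no efficient way to produce the embedding, or even to find the group behind a quandle known to be affine.

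All of these steps can be omitted. Regard $I$ as a subset of any abelian group $C$. Then
\begin{equation}\label{eq:emb}
(i,a)\mapsto(i,d_i,a)\quad\text{is an embedding into}\quad\aff{C\times A\times A,\,g},\quad g(c,u,a)=(c,u,f(a)-u).
\end{equation}
The reason is that an extension is already affine, over the direct product $I\times A$, whenever $I$ is an abelian group and $i\mapsto d_i$ is a homomorphism. This takes one line to check (Lemma \ref{l:linear}). The resulting proof of Theorem \ref{thm:qa} applies to quandles of any cardinality and invokes no outside result.

The closest earlier construction is in \cite[Section 4]{JS}. There, a triangular automorphism of the same shape as $g$ is used to map an affine quandle \emph{onto} a quandle whose displacement group is abelian and consists of the mappings $L_xL_e^{-1}$ alone. Our contribution is the observation that such an automorphism also solves the embedding problem, with no extra hypothesis. The other implications of Theorem \ref{thm:qa} were already elementary in \cite{JPSZ}. We prove them along the same lines, with small shortcuts.

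In \cite{JPSZ}, Theorem \ref{thm:qa} is deduced from a characterization of affine quandles (Theorem \ref{thm:aff}). We do not need that characterization, but it follows from Lemma \ref{l:linear} by passing to a quotient. The same quotient gives a smallest affine quandle containing a given finite quasi-affine one (Theorem \ref{thm:min}), and solves both computational problems mentioned above.

Section \ref{sec:term} fixes the notation and states the theorems. Sections \ref{sec:ext} and \ref{sec:ua} contain the four implications that make up Theorem \ref{thm:qa}. In Section \ref{sec:proofs} we collect them, and then turn to the two supplementary theorems. Section \ref{sec:alg} is devoted to the algorithm. Statements of \cite{JPSZ} are numbered as in the arXiv version.

\section{Terminology and main results}\label{sec:term}

\subsection{Quandles}

A \emph{quandle} is a non-empty set $Q$ with an operation $*$ such that each \emph{left translation} $L_x:y\mapsto x*y$ is an automorphism fixing $x$. We put $x\ld y=L_x^{-1}(y)$. Subquandles and terms refer to both $*$ and $\ld$. A mapping between quandles that preserves $*$ also preserves $\ld$.

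The \emph{displacement group} $\dis Q$ is generated by all $L_xL_y^{-1}$, or equivalently by all $L_xL_e^{-1}$ with $e\in Q$ fixed. It is normal in $\aut Q$, because
\begin{equation}\label{eq:conj}
L_{\alpha(x)}=\alpha L_x\alpha^{-1}\qquad\text{for }\alpha\in\aut Q.
\end{equation}
Its orbits are called the \emph{orbits} of $Q$. It is \emph{semiregular} if none of its non-identity elements fixes a point. A quandle is \emph{affine} if it is isomorphic to some $\aff{A,f}$. In $\aff{A,f}$ we have
\begin{equation}\label{eq:aff}
x\ld y=(1-f^{-1})(x)+f^{-1}(y),\qquad L_xL_y^{-1}(z)=z+(1-f)(x-y).
\end{equation}

\subsection{Main results}

The extensions $\ext{A,f,\bar d}$ are defined formally in Section \ref{sec:ext}, and the term condition in Section \ref{sec:ua}.

\begin{theorem}[{\cite[Theorem 2.2]{JPSZ}}]\label{thm:qa}
For any quandle $Q$, these conditions are equivalent:
\begin{enumerate}
\item $Q$ embeds into an affine quandle;
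\item the group $\dis Q$ is abelian and acts semiregularly;
\item $Q$ is isomorphic to a semiregular extension $\ext{A,f,\bar d}$;
\item $Q$ is abelian in the sense of \cite{FM}, that is, it satisfies the term condition.
\end{enumerate}
When they hold, the extension in {\rm(3)} may be chosen indecomposable.
\end{theorem}

A tuple $(d_i:i\in I)$ in an abelian group is \emph{balanced modulo} a subgroup $H$ if the set $\{i:d_i\in X\}$ has the same cardinality for all cosets $X$ of $H$. We write $[\dis Q,L_e]$ for the group generated by the commutators $\alpha L_e\alpha^{-1}L_e^{-1}$ with $\alpha\in\dis Q$.

\begin{theorem}[{\cite[Theorem 2.3]{JPSZ}}]\label{thm:aff}
For any quandle $Q$, these conditions are equivalent:
\begin{enumerate}
\item[(1)] $Q$ is affine;
\item[(2)] $\dis Q$ is abelian and semiregular, and $(L_xL_e^{-1}:x\in T)$ is balanced modulo $[\dis Q,L_e]$ for all $e\in Q$ and all sets $T$ of orbit representatives;
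\item[(2$'$)] the same holds for at least one choice of $e$ and $T$;
\item[(3)] $Q$ is isomorphic to some $\ext{A,f,\bar d}$ with $\bar d$ balanced modulo $\im{1-f}$.
\end{enumerate}
When they hold, the extension in {\rm(3)} may be chosen indecomposable.
\end{theorem}

The last theorem appears to be new. It sharpens the upper bound $|Q|\cdot|\dis Q|$ of \cite[Corollary 6.1]{JPSZ} to an exact value.

\begin{theorem}\label{thm:min}
Let $Q$ be a finite quasi-affine quandle, and let $\mu$ be the largest number of elements of $Q$ that have the same left translation. The least order of an affine quandle into which $Q$ embeds is $\mu\cdot|\dis Q|$.
\end{theorem}

\section{Semiregular extensions}\label{sec:ext}

\begin{de}[{\cite[Definition 4.1]{JPSZ}}]
Given an abelian group $A$, an automorphism $f$ of $A$ and a non-empty tuple $\bar d=(d_i:i\in I)$ in $A$, the \emph{semiregular extension} $\ext{A,f,\bar d}$ is the set $I\times A$ with the operation
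\begin{equation}\label{eq:ext}
(i,a)*(j,b)=(j,\ (1-f)(a)+f(b)+d_i-d_j).
\end{equation}
The sets $\{i\}\times A$ are its \emph{fibers}, and it is \emph{indecomposable} if they are its orbits.
\end{de}

The key to the paper is the following identity.

\begin{lemma}\label{l:linear}
Let $p:B\to A$ be a homomorphism of abelian groups and let $f\in\aut A$. Then $g(u,a)=(u,f(a)-p(u))$ is an automorphism of $B\times A$, and
\[\aff{B\times A,g}=\ext{A,f,(p(u):u\in B)}.\]
\end{lemma}

\begin{proof}
The mapping $g$ is additive and has the inverse $(u,a)\mapsto(u,f^{-1}(a+p(u)))$. Since $(1-g)(u,a)=(0,(1-f)(a)+p(u))$, we have
\[(1-g)(u,a)+g(v,b)=(v,\ (1-f)(a)+f(b)+p(u)-p(v)).\qedhere\]
\end{proof}

\begin{corollary}\label{c:emb}
Every semiregular extension is a quasi-affine quandle, with the embedding \eqref{eq:emb}.
\end{corollary}

\begin{proof}
Let $C$ be an abelian group containing the set $I$, for instance the free abelian group on $I$. Apply Lemma \ref{l:linear} to $B=C\times A$ and $p(c,u)=u$. As $p(i,d_i)=d_i$, the injective mapping $(i,a)\mapsto((i,d_i),a)$ preserves the operation \eqref{eq:ext}. Its image is a union of fibers. Each left translation permutes each fiber, so the image is a subquandle.
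\end{proof}

The representation in the next lemma is that of \cite[Lemma 4.3]{JPSZ}. The calculation is arranged as in \cite[Section 4]{JS}.

\begin{lemma}\label{l:rep}
Suppose that $A=\dis Q$ is abelian and semiregular. Choose $e\in Q$ and a set $T$ of orbit representatives, and put $f(\alpha)=L_e\alpha L_e^{-1}$ and $d_x=L_xL_e^{-1}$. Then
\[\Phi:\ext{A,f,(d_x:x\in T)}\to Q,\qquad(x,\alpha)\mapsto\alpha(x)\]
is an isomorphism, and the extension is indecomposable.
\end{lemma}

\begin{proof}
By semiregularity, $\Phi$ maps the fiber $\{x\}\times A$ bijectively onto the orbit of $x$. It remains to see that $\Phi$ preserves $*$. From \eqref{eq:conj} and $y=L_y^{-1}(y)$ we get
\[\alpha(x)*\beta(y)=\alpha L_x\alpha^{-1}\beta L_y^{-1}(y)=\bigl(\alpha\,d_x\,f(\alpha^{-1}\beta)\,d_y^{-1}\bigr)(y).\]
Written additively, the element of $A$ applied to $y$ is $(1-f)(\alpha)+f(\beta)+d_x-d_y$, as in \eqref{eq:ext}.
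\end{proof}

\section{The universal algebraic condition}\label{sec:ua}

An algebra is \emph{abelian} if it satisfies the \emph{term condition}: for all term operations $t$, all elements $a,b$ and all tuples $\bar u,\bar v$,
\[t(a,\bar u)=t(a,\bar v)\quad\text{implies}\quad t(b,\bar u)=t(b,\bar v).\]
The first lemma below is standard. The second is \cite[Lemma 5.1]{JPSZ}, here proved without passing through the medial law. Bonatto and Stanovsk\'y \cite{BS} have a version of it for arbitrary congruences.

\begin{lemma}\label{l:tc1}
Quasi-affine quandles are abelian.
\end{lemma}

\begin{proof}
In $\aff{A,f}$, both $*$ and $\ld$ are group homomorphisms $A^2\to A$, so every term operation is additive. Thus $t(a,\bar u)-t(a,\bar v)=t(0,\bar u-\bar v)$ does not depend on $a$. The term condition passes to subquandles.
\end{proof}

\begin{lemma}\label{l:tc2}
The displacement group of an abelian quandle is abelian and semiregular.
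\end{lemma}

\begin{proof}
The term $t(z,x,y,w)=L_xL_z^{-1}L_y(w)$ satisfies $t(a,a,b,c)=b*c=t(a,b,a,c)$. Changing the first argument to $e$ gives $L_aL_e^{-1}L_b=L_bL_e^{-1}L_a$. Hence the generators $L_aL_e^{-1}$ and $L_bL_e^{-1}$ commute.

Let $\alpha=L_{a_1}L_{b_1}^{-1}\cdots L_{a_n}L_{b_n}^{-1}$, and consider the term $s(z,\bar x,\bar y)=L_{x_1}L_{y_1}^{-1}\cdots L_{x_n}L_{y_n}^{-1}(z)$. The equation $\alpha(z)=z$ reads $s(z,\bar a,\bar b)=s(z,\bar a,\bar a)$. So if it holds for one $z$, it holds for all $z$.
\end{proof}

\section{Characterization theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:qa}]
Lemma \ref{l:tc1} gives $(1)\Rightarrow(4)$, and Lemma \ref{l:tc2} gives $(4)\Rightarrow(2)$. Lemma \ref{l:rep} gives $(2)\Rightarrow(3)$, with an indecomposable extension. Corollary \ref{c:emb} gives $(3)\Rightarrow(1)$.
\end{proof}

For finite $Q$, we may take $C$ cyclic of order $|T|$. The affine quandle in \eqref{eq:emb} then has order $|T|\cdot|\dis Q|^2=|Q|\cdot|\dis Q|$, so the proof also recovers the bound of \cite[Corollary 6.1]{JPSZ}.

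This completes the treatment of the main theorem. For the other two theorems we need a tighter embedding. The group $E$ constructed below takes the place of the group in the Hou--\v S\v tov\'\i\v cek lemma (\cite[Theorem 4.2]{Hou}, \cite[Lemma 3.1]{JPSZ}). Its construction is the usual lifting argument behind the vanishing of $\mathrm{Ext}^2$, and uses only the classical fact that subgroups of free abelian groups are free.

\begin{proposition}\label{p:tight}
Let $Q=\ext{A,f,(d_i:i\in I)}$ and $H=\im{1-f}$. Let $C$ be an abelian group and $\kappa:I\to C$ a mapping such that
\[\sigma:I\to C\times A/H,\qquad i\mapsto(\kappa(i),d_i+H)\]
is injective. Then $Q$ embeds into an affine quandle of cardinality $|C|\cdot|A/H|\cdot|A|$. If $\sigma$ is bijective, then $Q$ is affine.
\end{proposition}

\begin{proof}
Take an epimorphism $p:F\to A$ from a free abelian group, and let $g\in\aut{F\times A}$ be as in Lemma \ref{l:linear}. The subgroup $K=p^{-1}(H)$ is free, so there is a homomorphism $s:K\to A$ with $(1-f)s=p|_K$. This equation says that $g$ fixes every element of the subgroup $N=\{(k,-s(k)):k\in K\}$. Hence $g$ induces an automorphism $h$ of
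\[E=(F\times A)/N.\]

Write $[u,a]$ for the class of $(u,a)$. The homomorphism $a\mapsto[0,a]$ is injective. Its image is the kernel of the epimorphism
\[\rho:E\to A/H,\qquad[u,a]\mapsto p(u)+H,\]
because $[k,a]=[0,a+s(k)]$ for $k\in K$. In particular, $|E|=|A/H|\cdot|A|$.

Choose $u_i\in F$ with $p(u_i)=d_i$. By Lemma \ref{l:linear},
\[\Psi:Q\to\aff{C\times E,\,1\times h},\qquad(i,a)\mapsto(\kappa(i),[u_i,a])\]
is a homomorphism. It maps $\{i\}\times A$ bijectively onto the preimage of $\sigma(i)$ under $1\times\rho$. Therefore $\Psi$ is injective, and it is onto if $\sigma$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aff}]
$(1)\Rightarrow(2)$. Let $Q=\aff{G,g}$ and $\psi=1-g$. By \eqref{eq:aff}, $\dis Q$ is the group $\psi(G)$ acting by addition. So it is abelian and semiregular, and the orbits are the cosets of $\psi(G)$. Conjugation by $L_e$ acts on $\psi(G)$ as $g$, whence $[\dis Q,L_e]=\psi^2(G)$. The coset of $L_xL_e^{-1}=\psi(x-e)$ is obtained from $x$ by the bijection $T\to G/\psi(G)$, $x\mapsto x-e+\psi(G)$, followed by the epimorphism $G/\psi(G)\to\psi(G)/\psi^2(G)$ induced by $\psi$. An epimorphism takes all its values equally often, so the tuple is balanced.

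$(2)\Rightarrow(2')$ is immediate.

$(2')\Rightarrow(3)$. Use Lemma \ref{l:rep}. In its notation, $\alpha L_e\alpha^{-1}L_e^{-1}=(1-f)(\alpha)$, and so $[\dis Q,L_e]=\im{1-f}$.

$(3)\Rightarrow(1)$. As $X$ runs over the cosets of $\im{1-f}$, the sets $\{i:d_i\in X\}$ have a common non-zero cardinality. Take an abelian group $C$ of that cardinality, and let $\kappa$ map each of these sets bijectively onto $C$. Then $\sigma$ in Proposition \ref{p:tight} is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Suppose that $Q$ is a subquandle of $\aff{G,g}$. By \eqref{eq:aff}, each element of $\dis Q$ acts by adding an element of $\im{1-g}$. Also, if $L_x$ and $L_y$ agree on $Q$, then $x-y\in\Ker{1-g}$. Hence
\[|G|=|\Ker{1-g}|\cdot|\im{1-g}|\geq\mu\cdot|\dis Q|.\]

Conversely, use Lemma \ref{l:rep} to write $Q=\ext{A,f,\bar d}$ with $|A|=|\dis Q|$, and put $H=\im{1-f}$. Let $c+H$ be a coset that contains $d_i$ for the largest number $m$ of indices $i$. The equation $(1-f)(a)+d_i=c$ has $m\cdot|\Ker{1-f}|=m\cdot|A/H|$ solutions $(i,a)$. By \eqref{eq:ext} they all have the same left translation, so $m\cdot|A/H|\leq\mu$. Choose $\kappa:I\to\Z_m$ injective on $\{i:d_i\in X\}$ for each coset $X$ of $H$. Proposition \ref{p:tight} embeds $Q$ into an affine quandle of order $m\cdot|A/H|\cdot|A|\leq\mu\cdot|\dis Q|$.
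\end{proof}

\begin{example}
For $n\geq2$, the quandle $Q=\ext{\Z_n,1,(0,1)}$ has $2n$ elements. By Lemma \ref{l:linear}, it is the subquandle $\{0,1\}\times\Z_n$ of $\aff{\Z_n^2,g}$, where $g(u,a)=(u,a-u)$. Here $\mu=|\dis Q|=n$, so no affine quandle of order less than $n^2=|Q|^2/4$ contains $Q$. Thus the quadratic size of the target in \eqref{eq:emb} cannot be avoided in general.
\end{example}

\section{Algorithms}\label{sec:alg}

Quasi-affine quandles can be recognized in polynomial time \cite[Section 7]{JPSZ}. We now compute an embedding. Line 1 below already provides everything needed for \eqref{eq:emb}, and the other lines minimize the order. In particular, for an affine input the output is an affine representation. The notation is that of Lemma \ref{l:rep} and Proposition \ref{p:tight}.

\begin{algorithm}\label{alg}\ \\
\begin{tabular}{ll}
{\bf In:} & the multiplication table of a finite quasi-affine quandle $Q$\\
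{\bf Out:} & tables of $G$, $g$ and an embedding $Q\to\aff{G,g}$, with $|G|$ least possible
\end{tabular}

\noindent
\begin{tabular}{ll}
1. & choose $e\in Q$, and compute $A=\dis Q$, $T$, $f$, $\bar d$ and $\Phi$\\
2. & compute $H=\im{1-f}$, and $m$, $\kappa$ as in the proof of Theorem \ref{thm:min}\\
3. & list $A=\{a_1,\dots,a_r\}$, and let $p:\Z^r\to A$ send the $j$-th unit vector $\varepsilon_j$ to $a_j$\\
4. & find a basis $k_1,\dots,k_r$ of $K=p^{-1}(H)$\\
5. & for each $j$, find $s(k_j)\in A$ with $(1-f)(s(k_j))=p(k_j)$\\
6. & {\bf return} $\Z_m\times E$, $1\times h$ and $\Psi\Phi^{-1}$, taking unit vectors for the $u_i$
\end{tabular}
\end{algorithm}

\begin{proposition}
Algorithm \ref{alg} is correct, and its running time is polynomial in $n=|Q|$.
\end{proposition}

\begin{proof}
Correctness was shown in the proof of Theorem \ref{thm:min}. By semiregularity, $r=|A|\leq n$. So $A$ can be listed by closing its generators under composition, and the rest of lines 1--3 and line 5 can be done by exhaustive search.

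For line 4, put $H_0=H$, $H_j=H_{j-1}+\langle a_j\rangle$ and $n_j=|H_j/H_{j-1}|$. Let $U_j$ consist of the vectors $\sum_{l\leq j}c_l\varepsilon_l$ with $0\leq c_l<n_l$. By induction, $p$ maps $U_j$ bijectively onto a transversal of $H_j/H$, so $|U_j|\leq n$. Since $n_ja_j\in H_{j-1}$, a search finds $v_j\in U_{j-1}$ such that $k_j=n_j\varepsilon_j-v_j$ lies in $K$. The vectors $k_j$ form a triangular matrix of determinant $n_1\cdots n_r=|A/H|=|\Z^r/K|$. Hence they are a basis of $K$.

For line 6, note that each element of $E$ has exactly one representative in $U_r\times A$. To find the representative of $[w,b]$, search for $u\in U_r$ with $p(w-u)\in H$, express $w-u$ in the triangular basis by back substitution, and use $[w,b]=[u,b+s(w-u)]$. The tables require only vectors $w$ with entries between $0$ and $2n$, so all integers that occur have $O(n\log n)$ digits. Finally, $|\Z_m\times E|\leq n^2$, so the tables have polynomially many entries.
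\end{proof}

\end{document}
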